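# Short proofs of the sharp noncommutative Riesz and Hilbert inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long recently proved that the Riesz projections of a finite maximal subdiagonal algebra have norm at most $\csc(\pi/p)$ on $L^p$, and that the Hilbert transform has norm $\cot(\pi/2p^*)$ on $L^p(\mathbb R;S_p)$. We give short proofs of both results for all $1<p<\infty$, working only with bounded operators. We also extend the Hilbert bound to every finite maximal subdiagonal algebra. That bound follows from the maximum principle and the noncommutative Hanner inequality, for which we give a one-page proof.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\|x\|_p=(\tau|x|^p)^{1/p}$. Let $\mathcal B\subset\mathcal M$ be a *subdiagonal algebra*. This means that $\mathcal B$ is a weak-* closed unital subalgebra, that $\mathcal C=\mathcal B+\mathcal B^*$ is weak-* dense in $\mathcal M$, and that the trace-preserving conditional expectation $\Phi$ onto $\mathcal B\cap\mathcal B^*$ is multiplicative on $\mathcal B$. Such an algebra is automatically maximal [Ex]. Examples are $H^\infty(\mathbb T)$ and the upper triangular matrices.

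The set $\mathcal B_0=\mathcal B\cap\ker\Phi$ is an ideal of $\mathcal B$ on which $\tau$ vanishes. Hence $\mathcal C=\mathcal B_0\oplus(\mathcal B\cap\mathcal B^*)\oplus\mathcal B_0^*$, and the sum is orthogonal in $L^2$. Writing $x=x_++\Phi x+x_-$ accordingly, put
$$Px=x_++\Phi x,\qquad P_0x=x_+,\qquad \tilde x=-i(x_+-x_-).$$
By the Hahn–Banach theorem, $\mathcal C$ is dense in $L^p(\mathcal M)$ for $p<\infty$. Let $H^p$ and $H_0^p$ be the closures of $\mathcal B$ and $\mathcal B_0$ in $L^p$, and let $p^*=\max\{p,p/(p-1)\}$.

**Theorem 1.** *Let $1<p<\infty$. If $U\in H^p$ and $Y\in(H_0^p)^*$, or if $U\in H_0^p$ and $Y\in(H^p)^*$, then*
$$\|U+Y\|_p\ge\sin\frac\pi p\,\|U\|_p. \tag{1}$$
*Thus $P$ and $P_0$ extend to $L^p(\mathcal M)$ with norm at most $\csc(\pi/p)$. These constants are optimal over the class of all such algebras.*

**Theorem 2.** *Let $1<p<\infty$. For every $x\in\mathcal C$,*
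$$\|\tilde x\|_p\le\cot\frac{\pi}{2p^*}\,\|x\|_p. \tag{2}$$
*The Hilbert transform on $L^p(\mathbb R;S_p)$, where $S_p$ is the Schatten class, has norm exactly $\cot(\pi/2p^*)$.*

### Previous results

In the scalar case, the lower bounds are due to Gohberg and Krupnik [GKu]. The upper bounds are due to Hollenbeck and Verbitsky [HV] for the Riesz projection and to Pichorides [Pi] for the Hilbert transform.

Noncommutative boundedness goes back to Matsaev for Schatten classes (see [GKe]) and to Randrianantoanina [Ra] for subdiagonal algebras. Neuwirth and Ricard [NR] related the Fourier and Schur versions of the problem and gave the sharp values for special exponents.

Long [Lo] settled all exponents. Theorem 1 is Theorem 1.1 of [Lo], and Theorem 2 is proved there for matrices and for Schatten-valued functions. I know of no other proofs.

### What is new

1. **One lemma serves both theorems.** We replace the real part of an element of $\mathcal B$ by its absolute value. The result need not lie in $\mathcal B$, but it satisfies the one trace inequality that we need (Lemma 3).

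2. **Theorem 1 needs no regularization or factorization.** For $p>4$, Lemma 3 replaces the treatment of unbounded analytic elements in [Lo]. That treatment uses Cotlar-type moment bounds, the identity $H^1\cap\mathcal M=\mathcal B$, the Lumer–Phillips theorem and Yosida approximation. For $2<p<4$, we apply Jensen's inequality directly to $1-tU^*Y$. This removes Arveson's factorization theorem, the reduction to invertible $U$, and the explicit evaluation of integrals. The same argument covers $P$ and $P_0$.

3. **Theorem 2 has a different proof and a wider scope.** The proof in [Lo] uses Heinävaara's tracial joint spectral measure [He], a Green identity for that measure, and a superharmonic majorant. We use the maximum principle and Hanner's inequality instead, and obtain (2) for every $\mathcal B$.

4. **Hanner's inequality has a short proof** (Lemma 5), so no difficulty is passed to [He]. For $S_p$, Ball, Carlen and Lieb [BCL] proved this inequality when $p\le4/3$ or $p\ge4$, and Heinävaara [He] proved it for all $p$. Kumar and Meka [KM] recently gave an elementary proof for $p\le3/2$ or $p\ge3$. We show that the full range $1<p<2$ follows by integrating the second-derivative estimate of [BCL] along a hyperbola instead of a line.

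Several ideas are borrowed. The split at $p=4$, the weight $w$ and the test elements $T_nU$ in Section 4, and the use of rearrangement in Lemma 4 come from [Lo]. No result of [Lo] is assumed. Lemma 3 is an operator form of the subharmonicity of Pichorides' function $\operatorname{Re}(|a|+ib)^s$. Its proof adapts the classical determinant comparison of a Volterra operator with a dissipative one; see [GKe].

The further results of [Lo], such as the classification of ridge inequalities and the norms of general real pencils, are not treated here.

## 2. Tools

We write $G>0$ when $G\in\mathcal M$ is positive and invertible. We quote three standard results.

**The Fuglede–Kadison determinant** [FK, Ar]. The function
$$\Delta(x)=\lim_{\varepsilon\downarrow0}\exp\big(\tfrac12\tau\log(x^*x+\varepsilon)\big)$$
is multiplicative on $\mathcal M$. It satisfies $\Delta(x^*)=\Delta(x)$ and $\log\Delta(e^x)=\operatorname{Re}\tau x$. Applying $\log\lambda\le\lambda-1$ to $x^*W^{-1}x$ gives
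$$2\log\Delta(x)\le\tau(x^*W^{-1}x)-1+\tau\log W\qquad(x\in\mathcal M,\ W>0). \tag{3}$$

**Jensen's inequality** (Arveson [Ar], Labuschagne [La]):
$$\Delta(b)\ge\Delta(\Phi b)\qquad(b\in\mathcal B). \tag{4}$$

**Ky Fan's inequality** [FaK, Theorem 4.4]. For $a\ge0$, let $\mu_v(a)$, $0<v<1$, be its decreasing rearrangement, so that $\tau f(a)=\int_0^1f(\mu_v(a))\,dv$. If $a,b\ge0$ and $f$ is continuous, convex and increasing, then $\tau f(a+b)\le\int_0^1f(\mu_v(a)+\mu_v(b))\,dv$. For $f(\lambda)=\lambda-\log(1+\lambda)$ the linear terms cancel, leaving
$$\tau\log(1+a+b)\ge\int_0^1\log\big(1+\mu_v(a)+\mu_v(b)\big)\,dv. \tag{5}$$

We also need two elementary integrals. For $1<s<2$ there are constants $\kappa,\kappa'>0$ such that, for $\operatorname{Re}z>0$,
$$\int_0^\infty\big(tz-\log(1+tz)\big)\frac{dt}{t^{s+1}}=\kappa z^s,\qquad
\int_0^\infty\log(1+t^2z^2)\frac{dt}{t^{s+1}}=\kappa'z^s. \tag{6}$$
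Here the branches are principal. Both integrals converge absolutely and locally uniformly in $z$. The identities hold for $z>0$ by scaling, and hence for $\operatorname{Re}z>0$ by analyticity. Taking real parts in the first identity at $z=e^{i\pi/2s}$ gives
$$\int_0^\infty\big(2ct-\log(1+2ct+t^2)\big)\frac{dt}{t^{s+1}}=0,\qquad c=\cos\frac\pi{2s}. \tag{7}$$

If $Z=G+iB$ with $G>0$ and $B=B^*$, the spectrum of $Z$ lies in the open right half-plane. The holomorphic functional calculus then turns (6) into
$$\kappa\operatorname{Re}\tau Z^s=\int_0^\infty\big(t\,\tau G-\log\Delta(1+tZ)\big)\frac{dt}{t^{s+1}}, \tag{8}$$
$$\kappa'\operatorname{Re}\tau Z^s=\int_0^\infty\log\Delta(1+t^2Z^2)\frac{dt}{t^{s+1}}. \tag{9}$$

## 3. Two lemmas

If $A\in\mathcal C$ is self-adjoint, then so is $\tilde A$, and $A+i\tilde A=2A_++\Phi A$ lies in $\mathcal B$.

**Lemma 3.** *Let $1<s<2$, $A=A^*\in\mathcal C$ and $\varepsilon>0$. Then $Z=|A|+\varepsilon+i\tilde A$ satisfies $\operatorname{Re}\tau Z^s\ge0$.*

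*Proof.* Put $T=A+i\tilde A$ and $G=|A|+\varepsilon$. Fix a real $t\ne0$, and let
$$L=G^{-1/2}(1-t\tilde A)G^{-1/2},\qquad S=G^{-1/2}AG^{-1/2}.$$
These are self-adjoint, $\|S\|\le1$, and
$$1+itT=G^{1/2}(L+itS)G^{1/2},\qquad 1+itZ=G^{1/2}(L+it)G^{1/2}.$$
For $x=L+itS$ and $W=L^2+t^2$ we have
$$x^*x+xx^*=2(L^2+t^2S^2)\le2W.$$
Averaging (3) for $x$ and for $x^*$ therefore gives
$$2\log\Delta(L+itS)\le\tau\log W=2\log\Delta(L+it).$$
By multiplicativity and (4),
$$\Delta(1+itZ)\ge\Delta(1+itT)\ge\Delta(1+it\Phi A)\ge1,$$
where the last step uses that $\Phi A$ is self-adjoint. Multiplying the inequalities for $t$ and $-t$ gives $\Delta(1+t^2Z^2)\ge1$. Now apply (9). ∎

**Lemma 4.** *Let $1<s<2$ and $Z=G+iB$, with $G>0$ and $B=B^*$. If $\operatorname{Re}\tau Z^s\ge0$, then $\|Z\|_s\le\sec(\pi/2s)\,\|G\|_s$.*

*Proof.* For $a,b>0$ put
$$F(a,b)=\int_0^\infty\big(2ta-\log(1+2ta+t^2b^2)\big)\frac{dt}{t^{s+1}}.$$
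Since $|1+tZ|^2=1+2tG+t^2|Z|^2$, formulas (8) and (5) and Fubini's theorem give
$$0\le2\kappa\operatorname{Re}\tau Z^s\le\int_0^1F\big(\mu_v(G),\mu_v(|Z|)\big)\,dv. \tag{10}$$
The function $F$ is homogeneous of degree $s$. By (7), $F(1,b_0)=0$ for $b_0=\sec(\pi/2s)$. Differentiating and substituting $u=bt$, we get
$$\frac{dF(1,b)}{d(b^s)}=-\frac2s\int_0^\infty\frac{u^{1-s}\,du}{1+2u/b+u^2}.$$
This is negative and decreasing in $b$. So $F(1,b)$ is a concave function of $b^s$, and it lies below its tangent at $b_0^s$. By homogeneity,
$$F(a,b)\le\lambda(b_0^sa^s-b^s)$$
for a constant $\lambda>0$. Then (10) gives $0\le b_0^s\|G\|_s^s-\|Z\|_s^s$. ∎

Combining the two lemmas and letting $\varepsilon\to0$, we obtain
$$\big\||A|+i\tilde A\big\|_s\le\sec\frac\pi{2s}\,\|A\|_s\qquad(A=A^*\in\mathcal C,\ 1<s<2). \tag{11}$$
For scalar functions this is the inequality of Essén [Es] and Verbitsky [Ve].

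## 4. Proof of Theorem 1

By density, it suffices to prove (1) when $U$ and $Y^*$ lie in $\mathcal B$ and one of them lies in $\mathcal B_0$. In either case
$$Y^*bU\in\mathcal B_0\qquad\text{for all }b\in\mathcal B. \tag{12}$$
For $p>2$ put $X=U+Y$, $Q=UU^*$ and $g=Q^{p/2-1}$. Then
$$\tau(U^*gU)=\|U\|_p^p,\qquad\|g\|_{p/(p-2)}=\|U\|_p^{p-2}.$$

### The case $p>4$

Here $s=p/(p-2)$ lies in $(1,2)$, and $\cos(\pi/2s)=\sin(\pi/p)$. Choose self-adjoint $A_n\in\mathcal C$ with $A_n\to g$ in $L^2$. Since $g\ge0$, the negative parts $A_n^-=(|A_n|-A_n)/2$ satisfy
$$\|A_n^-\|_2^2\le\tau\big(A_n^-(g-A_n)\big)\le\|A_n^-\|_2\,\|g-A_n\|_2.$$
Thus $A_n^-\to0$ in $L^2$, and both convergences also hold in $L^s$. By (11), the elements $T_n=A_n+i\tilde A_n\in\mathcal B$ satisfy
$$\limsup_n\|T_n\|_s\le\csc(\pi/p)\,\|g\|_s.$$
By (12), $\tau(Y^*T_nU)=0$. Hölder's inequality therefore gives
$$\tau(U^*A_nU)=\operatorname{Re}\tau(U^*T_nU)=\operatorname{Re}\tau(X^*T_nU)\le\|X\|_p\|T_n\|_s\|U\|_p.$$
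In the limit, $\|U\|_p^p\le\csc(\pi/p)\|X\|_p\|U\|_p^{p-1}$. This is (1).

### The case $2<p<4$

Put $r=p/2\in(1,2)$ and $c=\cos(\pi/p)>0$. For $t\ge0$ let
$$w(t)=1+2ct+t^2,\qquad \ell(t)=\frac1{w(t)}-1+\log w(t)\ge0.$$
The three integrals
$$\alpha=\int_0^\infty\frac{t^2}{w}\,\frac{dt}{t^{r+1}},\qquad
\beta=\int_0^\infty t\Big(1-\frac1w\Big)\frac{dt}{t^{r+1}},\qquad
\gamma=\int_0^\infty\ell\,\frac{dt}{t^{r+1}}$$
are finite and positive. We claim that
$$\alpha=\gamma=c\beta. \tag{13}$$
Let $h(t)=2ct-\log w(t)$. By (7) with $s=r$, we have $\int_0^\infty h\,t^{-r-1}dt=0$. Integration by parts then gives $\int_0^\infty th'\,t^{-r-1}dt=0$. Now
$$th'=2ct\Big(1-\frac1w\Big)-\frac{2t^2}{w},\qquad
h+\ell=2ct\Big(1-\frac1w\Big)-\frac{t^2}{w}.$$
Integrating these identities gives $0=2c\beta-2\alpha$ and $\gamma=2c\beta-\alpha$, which proves (13).

By (12) and (4), $\Delta(1-tU^*Y)=\Delta(1-tY^*U)\ge1$ for $t>0$. Apply (3) with $x=1-tU^*Y$ and $W=w(tU^*U)$. We have $W^{-1}U^*=U^*w(tQ)^{-1}$, $\tau\ell(tU^*U)=\tau\ell(tQ)$ and $\tau(U^*Y)=0$. Expanding, we obtain
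$$0\le\tau\ell(tQ)+2t\operatorname{Re}\tau\big(U^*[1-w(tQ)^{-1}]Y\big)+t^2\tau\big(Y^*Q\,w(tQ)^{-1}Y\big).$$

Integrate this against $t^{-r-1}dt$. For a scalar $q\ge0$, the nonnegative functions
$$\ell(tq),\qquad t\big(1-w(tq)^{-1}\big),\qquad t^2q\,w(tq)^{-1}$$
have integrals $\gamma q^r$, $\beta q^{r-1}$ and $\alpha q^{r-1}$, by scaling. So the spectral theorem for $Q$, Fubini's theorem and (13) give
$$0\le c\,\tau(U^*gU)+2\operatorname{Re}\tau(U^*gY)+c\,\tau(Y^*gY).$$
This also holds with $Y/c$ in place of $Y$. Multiplying that inequality by $c$ gives
$$0\le c^2\tau(U^*gU)+2\operatorname{Re}\tau(U^*gY)+\tau(Y^*gY)=\tau(X^*gX)-\sin^2\frac\pi p\,\|U\|_p^p.$$
By Hölder's inequality, $\tau(X^*gX)\le\|U\|_p^{p-2}\|X\|_p^2$. This proves (1).

### The remaining exponents and optimality

The norms of a bounded operator are continuous in $p$, so (1) also holds for $p=2$ and $p=4$. The maps $P$ and $P_0$ are symmetric on $\mathcal C$ for the pairing $\tau(y^*x)$, and $\sin(\pi/p)$ is the same for conjugate exponents. Duality therefore gives (1) for $1<p<2$.

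For $\mathcal B=H^\infty(\mathbb T)$, the classical lower bound is $\|P\|_{L^p\to L^p}\ge\csc(\pi/p)$; see [GKu, HV]. There $P_0f=zP(\bar zf)$, so $\|P_0\|=\|P\|$. Hence none of the constants can be improved. ∎

## 5. Hanner's inequality

**Lemma 5.** *For $1<s<2$ and self-adjoint $A,B\in\mathcal M$,*
$$\|A+B\|_s^s+\|A-B\|_s^s\ge\big(\|A\|_s+\|B\|_s\big)^s+\big|\|A\|_s-\|B\|_s\big|^s.$$

*Proof.* Let $x,y$ be self-adjoint with $\|x\|_s=\|y\|_s=1$, and put
$$x_t=x\cosh t+y\sinh t,\qquad y_t=x\sinh t+y\cosh t,$$
$$\varphi(t)=\tfrac12\big(\|x_t\|_s^s+\|x_{-t}\|_s^s\big),\qquad
\psi(t)=\tfrac12\big(\|y_t\|_s^s+\|y_{-t}\|_s^s\big).$$
By symmetry, continuity and scaling, we may assume that $A=x\cosh t$ and $B=y\sinh t$ for such $x,y$ and some $t>0$. The claim then reads $\varphi(t)\ge\cosh st$. The point of this parametrization is that $x_t'=y_t$ and $y_t'=x_t$.

*Step 1: the second derivative.* For real $f\in C^2(\mathbb R)$, let $k(a,b)=\int_0^1f''(va+(1-v)b)\,dv$. Let $L$ and $R$ be left and right multiplication by $x_t$. They are commuting self-adjoint operators on $L^2(\mathcal M)$, and
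$$\frac{d^2}{dt^2}\tau f(x_t)=\tau\big(x_tf'(x_t)\big)+\langle k(L,R)y_t,y_t\rangle. \tag{14}$$
For $f(a)=a^n$ this is the product rule, since then $k(a,b)=n\sum_{j=0}^{n-2}a^jb^{n-2-j}$. The general case follows by polynomial approximation in $C^2$ on compact intervals.

Fix $\varepsilon>0$, and define $f$ by $f(0)=f'(0)=0$ and $f''(a)=s(s-1)(|a|+\varepsilon)^{s-2}$. As $\varepsilon\to0$, we have $f(a)\to|a|^s$ and $af'(a)\to s|a|^s$ locally uniformly.

*Step 2: the estimate of Ball, Carlen and Lieb* (compare [BCL] and [RX, Lemma 5]). Since $\lambda^{s-2}$ is decreasing and convex,
$$k(a,b)\ge s(s-1)\Big(\frac{|a|+|b|}2+\varepsilon\Big)^{s-2}.$$
Thus $k(L,R)\ge s(s-1)\Lambda^{s-2}$, where $\Lambda\xi=\frac12(D\xi+\xi D)$ and $D=|x_t|+\varepsilon$.

Let $\mathcal A$ be the abelian von Neumann algebra generated by $1$ and $y_t$. Let $D_0$ be the trace-preserving conditional expectation of $D$ onto $\mathcal A$. The compression of $\Lambda$ to $L^2(\mathcal A)$ is multiplication by $D_0$. The function $\lambda^{s-2}$ is operator convex on $(0,\infty)$. So, by Davis's inequality [Da], the compression of $\Lambda^{s-2}$ dominates multiplication by $D_0^{s-2}$. Hence
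$$s\langle\Lambda^{s-2}y_t,y_t\rangle\ge s\,\tau(D_0^{s-2}y_t^2)\ge2\|y_t\|_s^s-(2-s)\|D_0\|_s^s.$$
The second step is the weighted arithmetic–geometric mean inequality $|b|^s\le\frac s2d^{s-2}b^2+(1-\frac s2)d^s$, applied in $\mathcal A$. Since $\|D_0\|_s\le\|D\|_s$, formula (14) gives
$$\frac{d^2}{dt^2}\tau f(x_t)\ge\tau\big(x_tf'(x_t)\big)+(s-1)\Big(2\|y_t\|_s^s-(2-s)\big\||x_t|+\varepsilon\big\|_s^s\Big).$$

*Step 3: integration.* Take even parts in $t$, integrate twice from $0$, and let $\varepsilon\to0$. For $t\ge0$ this gives
$$\varphi(t)\ge1+\int_0^t(t-v)\Big((s^2-2s+2)\varphi(v)+(2s-2)\psi(v)\Big)\,dv.$$
Exchanging $x$ and $y$ gives the same inequality with $\varphi$ and $\psi$ exchanged. The two coefficients are positive and add up to $s^2$. So $m=\min(\varphi,\psi)$ satisfies
$$m(t)\ge1+s^2\int_0^t(t-v)\,m(v)\,dv.$$
Iterating from $m\ge0$ yields $m(t)\ge\sum_{j\ge0}(st)^{2j}/(2j)!=\cosh st$. ∎

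## 6. Proof of Theorem 2

Hanner's inequality is the boundary case of the following inequality.

**Lemma 6.** *For $1<s<2$, $G>0$ and $B=B^*$,*
$$\operatorname{Re}\tau(G+iB)^s\le\operatorname{Re}\big(\|G\|_s+i\|B\|_s\big)^s.$$

*Proof.* Put $a=\|G\|_s$ and $b=\|B\|_s$. The function
$$\Theta(z)=\sum_\pm\Big(\tau(zG\pm iB)^s-(za\pm ib)^s\Big)$$
is holomorphic for $\operatorname{Re}z>0$. The two terms of $\Theta(1)$ are complex conjugates, so it suffices to show that $\operatorname{Re}\Theta(1)\le0$.

*Behaviour at infinity.* The function
$$\eta(\zeta)=\sum_\pm\Big(\tau(G\pm i\zeta B)^s-(a\pm i\zeta b)^s\Big)$$
is holomorphic near $0$, is even, and vanishes at $0$. We have $\Theta(z)=z^s\eta(1/z)$ for large positive $z$, and hence for all large $z$ in the half-plane. Thus $\Theta(z)=O(|z|^{s-2})$, which tends to $0$.

*Boundary values.* Integrating the first identity of (6) by parts gives, for $\operatorname{Re}Z>0$,
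$$s\kappa Z^s=\int_0^\infty Z^2(1+tZ)^{-1}\,t^{1-s}\,dt.$$
Whenever $\operatorname{Re}Z\ge0$ we have $\|(1+tZ)^{-1}\|\le1$, and so $\|Z^2(1+tZ)^{-1}\|\le\min\{\|Z\|^2,2\|Z\|/t\}$. By dominated convergence, $Z\mapsto Z^s$ extends norm-continuously to $\{\operatorname{Re}Z\ge0\}$. For self-adjoint $x$, the spectral theorem gives $\operatorname{Re}\tau(ix)^s=\cos(\pi s/2)\|x\|_s^s$.

Therefore $\Theta$ is continuous on the closed half-plane, and for real $t$,
$$\operatorname{Re}\Theta(it)=\cos\frac{\pi s}2\sum_\pm\Big(\|tG\pm B\|_s^s-|ta\pm b|^s\Big).$$
The cosine is negative, and the sum is nonnegative by Lemma 5. The maximum principle gives $\operatorname{Re}\Theta(1)\le0$. ∎

*Proof of Theorem 2.* Let $1<p<2$ and $A=A^*\in\mathcal C$. Put $a=\||A|+\varepsilon\|_p$ and $b=\|\tilde A\|_p$. Lemmas 3 and 6 give
$$0\le\operatorname{Re}\tau\big(|A|+\varepsilon+i\tilde A\big)^p\le\operatorname{Re}(a+ib)^p.$$
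The angle $p\arctan(b/a)$ lies in $[0,\pi)$ and has nonnegative cosine, so it is at most $\pi/2$. Letting $\varepsilon\to0$, we get
$$\|\tilde A\|_p\le\tan\frac\pi{2p}\,\|A\|_p=\cot\frac\pi{2p^*}\,\|A\|_p.$$

For general $x\in\mathcal C$, apply this to $A=\begin{pmatrix}0&x\\x^*&0\end{pmatrix}$ and the subdiagonal algebra $M_2(\mathcal B)\subset M_2(\mathcal M)$, with normalized trace. The map $x\mapsto\tilde x$ commutes with adjoints, so $\|A\|_p=\|x\|_p$ and $\|\tilde A\|_p=\|\tilde x\|_p$. This proves (2) for $p<2$. The case $p=2$ is orthogonality. The case $p>2$ follows by duality, since $x\mapsto\tilde x$ is skew-symmetric for the trace pairing.

Finally, let $\mathcal H$ be the Hilbert transform on $\mathbb R$, and let $f\in C_c^\infty(\mathbb R;M_n)$. For large $N$, regard $f$ as a function on the circle $\mathbb R/2N\mathbb Z$, and apply (2) with $\mathcal B=M_n(H^\infty)$. The conjugate function of $f$ on this circle is
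$$\frac1{2N}\,\mathrm{p.v.}\!\int_{-N}^Nf(t)\cot\frac{\pi(\xi-t)}{2N}\,dt.$$
For each $\xi$, it tends to $\mathcal Hf(\xi)$ as $N\to\infty$. Fatou's lemma gives
$$\|\mathcal Hf\|_{L^p(\mathbb R;S_p)}\le\cot\frac\pi{2p^*}\,\|f\|_{L^p(\mathbb R;S_p)}.$$
Such functions, with $n$ arbitrary, are dense in $L^p(\mathbb R;S_p)$. The constant is already the norm of $\mathcal H$ on scalar functions [Pi], so it is exact. ∎

**Remark.** Taking $\mathcal B$ to be the block upper triangular matrices gives the bound $\csc(\pi/p)$ for triangular truncation on $S_p$. It also gives the bound $\cot(\pi/2p^*)$ for the Schur multiplier $\operatorname{sgn}(j-k)$. Both bounds hold at every matrix amplification, because the block sizes are arbitrary. By Schur triangularization, (2) also gives $\|\operatorname{Im}T\|_p\le\cot(\pi/2p^*)\|\operatorname{Re}T\|_p$ for every nilpotent matrix $T$.
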